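# Noise forwarding from a single entropy formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lai and El Gamal's noise-forwarding theorem for the relay-eavesdropper channel, including its whole rate–equivocation region. One application of Jensen's inequality determines the output entropy of a pair of random codebooks up to an exponentially small error. This gives one formula for the equivocation of any observer. At the destination the formula proves reliability, and at the eavesdropper it is the claimed bound. The proof uses no coding theorem, typical sets or Fano inequality, and makes no case distinction on the channel.

## 1. The theorem and its known proofs

### Statement

Alphabets are finite, logarithms are natural, and boldface letters are sequences of length $n$. A memoryless channel $p(y,y_1,z|x_1,x_2)$ takes inputs $X_1$ from a source and $X_2$ from a relay. It gives $Y$ to the destination, $Y_1$ to the relay and $Z$ to an eavesdropper.

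The source holds a message $W$, uniform on $M$ values. As in the noise-forwarding scheme of [1], the source and the relay each have private randomness. A pair $(R,R_e)$ is *achievable* if there are codes, one for each length $n$, with

$$
\tfrac1n\ln M\to R,\qquad P_e=\Pr\{\hat W(\mathbf Y)\ne W\}\to0,\qquad \liminf\tfrac1nH(W|\mathbf Z)\ge R_e .
$$

For a distribution

$$
p(u)\,p(v)\,p(x_1|u)\,p(x_2|v)\,p(y,y_1,z|x_1,x_2), \tag{1}
$$

put

$$
G=I(U;Y|V)+\min\{I(V;Y),I(V;Z|U)\}-\min\{I(V;Y),I(V;Z)\}-I(U;Z|V).
$$

**Theorem** (Lai and El Gamal [1, Theorem 3]). *Consider the pairs $(R,R_e)$ that satisfy*

$$
0\le R_e\le R\le I(U;Y|V),\qquad R_e\le [G]^+
$$

*for some distribution (1). Every pair in their closed convex hull is achievable. In particular, $(R,R)$ is achievable for $R=\sup\,[G]^+$.*

Our $U,V,Z,R$ are the $V_1,V_2,Y_2,R_1$ of [1]. This is the central result of that paper, and its results on the deaf helper and the reversely degraded channel are built on it.

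### Previous proofs

The original proof [1, Appendix C] uses Wyner's stochastic code [2] and Csiszár and Körner's channel prefixing [3]. It splits into cases according to the order of several mutual informations. It analyses typicality decoders for both receivers and applies Fano's inequality. Tang, Liu, Spasojević and Poor [4] extended the secrecy rate to arbitrary relay rates, using additional binning. Marina, Yagi and Poor [5] enlarged the region with a further auxiliary variable, again by cases.

The modern approach to such results is multiple-access resolvability [6–9]. Its shortest form averages over the unsent codewords with Jensen's inequality, following Hayashi [10] and Hou and Kramer [11]. Two-user exponential bounds appear in [12, 13].

Combining that bound with a coding theorem gives the shortest earlier route to the Theorem that I know. However, two-user resolvability requires a relay rate above $I(V;Z)$, and the Theorem has no such restriction. That route therefore needs a second secrecy argument, in which the relay's codeword is revealed.

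### What is new

The code and the Jensen step are the standard ones. The new point is that **this one step already proves the whole theorem**.

Jensen's inequality produces a sum of four terms. A resolvability proof assumes that one particular term dominates. We allow any of the four to dominate and observe that the resulting entropy bound is always tight, because it matches a trivial upper bound. The other arguments then become unnecessary.

| Task | Original proof | Resolvability route | This proof |
|---|---|---|---|
| Reliability | Two successive decoders | Multiple-access coding bound | Formula (5) at $Y$ |
| Secrecy if $I(V;Y)>I(V;Z)$ | Eavesdropper's joint decoder and Fano | Two-user resolvability | Formula (5) at $Z$ |
| Secrecy otherwise | Second equivocation calculation | Conditional resolvability | No further step |
| Pairs with $R_e<R$ | Second encoder, using a partition | Message splitting | No further step |

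Entropy formulas of this kind are known with error $o(n)$. Bandemer, El Gamal and Kim [14] used them to prove converses for random codes. An error of $o(n)$ is too large to imply reliable decoding, whereas the exponentially small error below suffices.

Sections 2 and 3 contain the complete proof and rely on none of the cited results.

## 2. The output entropy of two random codebooks

Write $a_n\approx b_n$ if $|a_n-b_n|=O(e^{-\gamma n})$ for some $\gamma>0$. For example, $\ln\lceil e^{nx}\rceil\approx nx$ for $x>0$.

Let $(U,V,O)$ have law $p(u)p(v)p(o|u,v)$, and write $p$ also for its product extensions. The codebook $\mathcal C$ consists of independent words

$$
\mathbf U_1,\dots,\mathbf U_N\sim p(\mathbf u),\qquad \mathbf V_1,\dots,\mathbf V_J\sim p(\mathbf v),
$$

where $\ln N\approx n\rho$ and $\ln J\approx nr$. Choose uniform indices $K$ and $T$, independent of each other and of $\mathcal C$. Send $(\mathbf U,\mathbf V)=(\mathbf U_K,\mathbf V_T)$ through the memoryless channel $p(o|u,v)$, and let $\mathbf O$ be the output.

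**Lemma.** *If the four numbers*

$$
h_1=H(O),\quad h_2=r+H(O|V),\quad h_3=\rho+H(O|U),\quad h_4=\rho+r+H(O|U,V)
$$

*are distinct, then $H(\mathbf O|\mathcal C)\approx n\min_i h_i$.*

**Proof.** Given $(K,T)$, the triple $(\mathbf U,\mathbf V,\mathbf O)$ has i.i.d. letters with law $p$ and is independent of the unsent words. Define

$$
S_1=\ln\frac1{p(\mathbf O)},\quad
S_2=\ln\frac J{p(\mathbf O|\mathbf V)},\quad
S_3=\ln\frac N{p(\mathbf O|\mathbf U)},\quad
S_4=\ln\frac{NJ}{p(\mathbf O|\mathbf U,\mathbf V)} .
$$

Then $\mathbb ES_i\approx nh_i$. Let $h_m$ be the smallest of the four numbers.

*Upper bound.* Revealing neither index, $T$ alone, $K$ alone, or both gives $H(\mathbf O|\mathcal C)\le\mathbb ES_i$ for $i=1,2,3,4$ respectively. For example,

$$
H(\mathbf O|\mathcal C)\le H(T)+H(\mathbf O|\mathcal C,T)\le\ln J+H(\mathbf O|\mathbf V)=\mathbb ES_2 .
$$

*Lower bound.* We have $H(\mathbf O|\mathcal C)=-\mathbb E\ln P_{\mathcal C}(\mathbf O)$, where

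$$
P_{\mathcal C}(\mathbf o)=\frac1{NJ}\sum_{k,j}p(\mathbf o|\mathbf U_k,\mathbf V_j).
$$

Since $U$ and $V$ are independent, averaging a summand over an unsent word deletes that word from the conditioning. So the mean of $P_{\mathcal C}(\mathbf O)$ given $(K,T,\mathbf U,\mathbf V,\mathbf O)$ is

$$
\frac{(N-1)(J-1)\,p(\mathbf O)+(N-1)\,p(\mathbf O|\mathbf V)+(J-1)\,p(\mathbf O|\mathbf U)+p(\mathbf O|\mathbf U,\mathbf V)}{NJ}
\le\sum_{i=1}^4e^{-S_i}.
$$

By Jensen's inequality,

$$
H(\mathbf O|\mathcal C)\ge-\mathbb E\ln\sum_ie^{-S_i}
=\mathbb ES_m-\mathbb E\ln\Big(1+\sum_{i\ne m}e^{S_m-S_i}\Big). \tag{2}
$$

For $0<s\le1$ and $x_i\ge0$ we have $(1+\sum x_i)^s\le1+\sum x_i^s\le\exp\sum x_i^s$. Hence the last expectation in (2) is at most

$$
\frac1s\sum_{i\ne m}\mathbb E\,e^{s(S_m-S_i)} . \tag{3}
$$

Up to a deterministic $o(1)$, the difference $S_m-S_i$ is a sum of $n$ independent copies of a finitely valued variable $D_i$ with mean $h_m-h_i<0$. Fix $s$ so small that $\mathbb Ee^{sD_i}=1+s\,\mathbb ED_i+O(s^2)<1$ for all $i\ne m$. Each term of the sum in (3) is then $(1+o(1))(\mathbb Ee^{sD_i})^n\approx0$. ∎

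## 3. Proof of the Theorem

Fix a distribution (1). For $O=Y$ or $O=Z$, define

$$
\Lambda_O(r)=I(U;O|V)+\min\{r,I(V;O)\}-\min\{r,I(V;O|U)\}. \tag{4}
$$

### The code

Take $R,\ell,r>0$ and set $M=\lceil e^{nR}\rceil$, $L=\lceil e^{n\ell}\rceil$ and $J=\lceil e^{nr}\rceil$. Draw $\mathcal C$ as in Section 2, with its $N=ML$ source words arranged in $M$ rows of $L$ words.

The source picks a uniform word from row $W$. The relay ignores what it hears and picks one of its $J$ words uniformly. They pass their words letter by letter through $p(x_1|u)$ and $p(x_2|v)$ and transmit the results. The destination outputs the most probable message.

For fixed $R$, call $(\ell,r)$ *generic* if the four numbers in the Lemma are distinct for each $O\in\{Y,Z\}$ and each $\rho\in\{\ell,R+\ell\}$. This excludes only finitely many lines in the $(\ell,r)$-plane.

### The equivocation of either receiver

Let $(\ell,r)$ be generic. We have $\min\{h_1,h_2\}=\beta$ and $\min\{h_3,h_4\}=\rho+\alpha$, where

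$$
\beta=H(O|V)+\min\{r,I(V;O)\},\qquad
\alpha=H(O|U,V)+\min\{r,I(V;O|U)\}.
$$

The difference $\beta-\alpha$ equals $\Lambda_O(r)$. It is nonnegative because conditioning on $U$ cannot increase entropy. Thus

$$
\min_ih_i=\alpha+\min\{\rho,\Lambda_O(r)\}.
$$

The Lemma with $\rho=R+\ell$ evaluates $H(\mathbf O|\mathcal C)$. Given $W$, only one row of source words is in use, so the Lemma with $\rho=\ell$ evaluates $H(\mathbf O|W,\mathcal C)$. Therefore

$$
\begin{aligned}
H(W|\mathbf O,\mathcal C)&=\ln M-H(\mathbf O|\mathcal C)+H(\mathbf O|W,\mathcal C)\\
&\approx n\big(R-\min\{R+\ell,\Lambda_O(r)\}+\min\{\ell,\Lambda_O(r)\}\big),
\end{aligned}
$$

that is,

$$
\boxed{\,H(W|\mathbf O,\mathcal C)\approx n\min\big\{R,\ [R+\ell-\Lambda_O(r)]^+\big\}.\,} \tag{5}
$$

### Choosing a codebook

Suppose that $R+\ell<\Lambda_Y(r)$. Every probability vector $q$ satisfies $1-\max q\le-\ln\max q\le H(q)$. Applying this to the destination's posterior on $W$, and then using (5) at $Y$, gives

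$$
\mathbb E\,P_e(\mathcal C)\le H(W|\mathbf Y,\mathcal C)\approx0 .
$$

Put $\Delta(c)=H(W|\mathbf Z,\mathcal C=c)$ and

$$
R_e=\min\{R,[R+\ell-\Lambda_Z(r)]^+\}. \tag{6}
$$

By (5) at $Z$, the mean of $\Delta(\mathcal C)-n^2P_e(\mathcal C)$ is $nR_e+o(1)$. Fix a codebook $c$ that attains at least this mean. Then

$$
\Delta(c)\ge nR_e-o(1),\qquad n^2P_e(c)\le\Delta(c)+o(1)\le\ln M+o(1).
$$

So $P_e(c)\to0$, and $(R,R_e)$ is achievable.

### Choosing the rates

The achievable set is closed, by a diagonal argument. It is convex, because concatenating independent codes adds their values of $\ln M$, adds their equivocations, and at most adds their error probabilities.

Fix $r_0\ge0$ and $0<R<\Lambda_Y(r_0)$. Let $(\ell,r)$ tend to $(\Lambda_Y(r_0)-R,\ r_0)$ through generic points of the open set $\{\ell,r>0:\ R+\ell<\Lambda_Y(r)\}$. By (6) and continuity, the pair

$$
\Big(R,\ \min\big\{R,[\Lambda_Y(r_0)-\Lambda_Z(r_0)]^+\big\}\Big) \tag{7}
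$$

is achievable. The endpoint $R=0$ is trivial, and $R=\Lambda_Y(r_0)$ follows by closure.

Now take $r_0=I(V;Y)$. Independence of $U$ and $V$ gives $I(V;Y|U)\ge I(V;Y)$, so (4) yields

$$
\Lambda_Y(r_0)=I(U;Y|V),\qquad \Lambda_Y(r_0)-\Lambda_Z(r_0)=G .
$$

Lowering $R_e$ and taking the closed convex hull gives the stated region. Since $\Lambda_Z\ge0$, we may take $R=[G]^+$ in (7), which gives the perfect secrecy rate. ∎

## 4. Further consequences

The following results are not needed for the Theorem. They come from (5) with no further probabilistic estimate.

**Arbitrary relay rates.** Since $r_0$ in (7) is arbitrary, the secrecy rate $\sup_{r\ge0}[\Lambda_Y(r)-\Lambda_Z(r)]^+$ is achievable. By the chain rule,

$$
\Lambda_O(r)=\min\big\{I(U;O|V),\ \max\{I(U,V;O)-r,\ I(U;O)\}\big\}.
$$

This is the upper boundary of the union of the joint-decoding and separate-decoding regions of Tang et al. So the same proof gives their more general rate [4, Theorem 1].

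**Strong secrecy.** Let $0<R<G$ and $r_0=I(V;Y)$. The limiting value $I(U;Y|V)-R$ of $\ell$ exceeds $\Lambda_Z(r_0)$. Hence some generic pair satisfies

$$
\Lambda_Z(r)<\ell<\Lambda_Y(r)-R .
$$

Formula (5) then gives $\mathbb EP_e+I(W;\mathbf Z|\mathcal C)\approx0$. So some codebook has exponentially small error probability and exponentially small total leakage.

**The deaf helper** [1, Theorem 5]. Suppose in addition that $R<I(U;Y|V)-I(U;Y_1|X_2)$. The derivation of (5) applies equally to the observer $O=(Y_1,X_2)$, after excluding finitely many more lines. For this observer,

$$
\Lambda_O(r)\le I(U;Y_1,X_2|V)=I(U;Y_1|X_2).
$$

The inequality uses $I(V;O)\le I(V;O|U)$. The equality holds because $U$ is independent of $(V,X_2)$ and $V-X_2-(U,Y_1)$ is a Markov chain.

We can therefore also arrange $\ell>\Lambda_O(r)$, and (5) gives

$$
\mathbb EP_e+I(W;\mathbf Z|\mathcal C)+I(W;\mathbf Y_1,\mathbf X_2|\mathcal C)\approx0 .
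$$

One codebook makes all three terms exponentially small. This proves the deaf-helper theorem, with strong secrecy against both the eavesdropper and the relay.

## 5. Scope

Theorems 2 and 4 of [1] concern different relaying schemes and are not treated here.

The outer bound, Theorem 1 of [1], is false as stated in the December 2006 version. It asserts that

$$
R_e\le[I(U,V;Y|Q)-I(U,V;Z|Q)]^+
$$

for some Markov chain $Q-(U,V)-(X_1,X_2)-(Y,Y_1,Z)$. Take binary inputs, a fresh uniform noise bit $B$ at each channel use, and

$$
Y_1=X_1\oplus B,\qquad Y=(X_2,B),\qquad Z=X_2 .
$$

The Markov condition makes $B$ independent of $(Q,U,V,X_2)$, so the bound is zero.

Now let the source send $n-1$ message bits uncoded, and let the relay repeat each observation one step later. The destination knows the noise bits and recovers the message. The eavesdropper sees only a one-time-pad encryption of it. Thus $(\ln2,\ln2)$ is achievable. This does not affect the noise-forwarding theorem.
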